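\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\FF}{{\cal F}}
\newcommand{\HH}{{\cal H}}
\newcommand{\Sp}{{\cal S}}
\newcommand{\DD}{{\cal D}}
\newcommand{\YY}{{\cal Y}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{A short construction of $\LL^p$ solutions of reflected BSDEs
with monotone generator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Rozkosz and S\l omi\'nski on
existence, uniqueness and approximation by penalization of $\LL^p$
solutions of reflected backward stochastic differential equations
with monotone generator. Uniform convergence of the penalized
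solutions is obtained directly from an elementary maximum principle,
and one argument covers $p>1$ and $p=1$. Weak compactness, the
monotonic limit theorem, local times and Picard iteration are not
used.
\end{abstract}
{\em Keywords:} reflected backward stochastic differential equations,
monotone generator, penalization, maximum principle.

\section{Introduction}

The theory of nonlinear backward stochastic differential equations
(BSDEs) goes back to Pardoux and Peng \cite{pp}, and that of reflected
equations (RBSDEs) to El Karoui et al.\ \cite{ekppq}. The data of an
RBSDE are a terminal value $\xi$, a generator $f$ and a continuous
obstacle $L$ with $L_T\le\xi$. One looks for processes $Y,Z,K$, adapted
to the filtration of a Wiener process $W$, for which
\begin{equation}\label{rbsde}
\left\{
\begin{array}{l}
Y_t=\xi+\int_t^Tf(s,Y_s,Z_s)\,ds+K_T-K_t-\int_t^TZ_s\,dW_s,
\quad t\in[0,T],\medskip\\
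Y\ge L,\qquad\int_0^T(Y_t-L_t)\,dK_t=0,\medskip\\
K\mbox{ is continuous and nondecreasing, }K_0=0.
\end{array}
\right.
\end{equation}
A standard way to solve (\ref{rbsde}) is to replace the constraint by
a penalty, that is, to let $n\to\infty$ in
\begin{equation}\label{pen}
\left\{
\begin{array}{l}
Y^n_t=\xi+\int_t^Tf(s,Y^n_s,Z^n_s)\,ds+K^n_T-K^n_t
-\int_t^TZ^n_s\,dW_s,\medskip\\
K^n_t=n\int_0^t(L_s-Y^n_s)^+\,ds,\quad t\in[0,T].
\end{array}
\right.
\end{equation}

In \cite{ekppq} the data are square-integrable and $f$ is Lipschitz.
Lepeltier et al.\ \cite{lmx} allowed $f$ to be only monotone in $y$,
and Hamad\`ene and Popier \cite{hp} treated Lipschitz generators with
data in $\LL^p$, $p\in(1,2)$. For equations without reflection, Briand
et al.\ \cite{bdhps} combined monotonicity with $\LL^p$ data,
$p\ge1$. Rozkosz and S\l omi\'nski \cite{rs} carried this over to
(\ref{rbsde}) for obstacles satisfying
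\[
L^{+,*}_T+\int_0^T|f(s,L^{+,*}_s,0)|\,ds\in\LL^p,\qquad
\mbox{where }L^{+,*}_t=\sup_{s\le t}L^+_s.
\]
They proved existence and uniqueness, and also convergence of
(\ref{pen}), provided in the case $p=1$ that $f$ is independent of
$z$. Klimsiak \cite{kl} removed this proviso and found a necessary and
sufficient condition on the obstacle. Fan \cite{fan1,fan2} relaxed
monotonicity to a one-sided Osgood condition.

The processes $Y^n$ increase with $n$, and the main difficulty is that
their limit has no evident path regularity. In \cite{rs} one first
bounds $Z^n$ and $K^n$ with the help of the It\^o--Tanaka formula and
extracts weak limits on stochastic intervals. A lemma from Peng's
monotonic limit theorem \cite{peng} then shows that the limit is
c\`adl\`ag, and Dini's theorem and further estimates give continuity.
For $p=1$ there is a second series of estimates, followed by a Picard
iteration on short time intervals. The arguments of \cite{kl} also go
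through weak limits and Peng's lemma.

Here we prove the three main theorems of \cite{rs} at once, and we
obtain uniform convergence of $Y^n$ without any uniform bound on $Z^n$
or $K^n$. The proof rests on two observations. First, while
$Y^n<L-n^{-1/2}$, the penalty acts at rate at least $\sqrt n$, and for
large $n$ this outweighs the oscillation of the continuous obstacle.
Second, while $Y^m-Y^n>(L-Y^n)^+$, the process $Y^m$ is not penalized
at all. A maximum principle turns the first observation into uniform
smallness of $(L-Y^n)^+$, and the second into the Cauchy property of
$\{Y^n\}$. Convergence of $Z^n$ and $K^n$ then follows from It\^o's
formula for the square. Besides the It\^o, Girsanov, Doob and
Burkholder--Davis--Gundy theorems, we quote only the existence theorem
for nonreflected BSDEs with $p>1$, which is also the starting point of
\cite{rs}.

Several ingredients are borrowed. The plan of treating $(L-Y^n)^+$
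first and the Cauchy property afterwards is that of
\cite[Section 6]{ekppq}, where it is carried out for Lipschitz $f$ by
means of the section theorem and Dini's theorem. Removing the
dependence on $z$ by a change of measure is classical (see
\cite{ekpq}). The estimate of $Z$ by It\^o's formula, the truncation of
integrable data and the gain of integrability in (\ref{gain}) come from
\cite{bdhps}. Centering at $L^{+,*}$ and dominating the generator terms
by monotonicity come from \cite{rs}. Fixed continuous majorants of
$\{Y^n\}$ appear in \cite{kl,fan2}, and localization between two
continuous bounds in Briand and Hu \cite{bh}.

Section \ref{sec2} lists the assumptions and contains the maximum
principle and an estimate of martingale parts. Comparison and
nonreflected equations are the subject of Section \ref{sec3}. The main
theorem is stated and proved in Section \ref{sec4}.

\section{Notation and preliminary estimates}\label{sec2}

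We fix $T>0$ and a $d$-dimensional Wiener process $W$ with augmented
natural filtration $(\FF_t)$. Stopping times take values in $[0,T]$.
We write $U^*_t=\sup_{s\le t}|U_s|$ and $U^{+,*}=(U^+)^*$, and we denote
by $\HH$ the set of progressively measurable $\R^d$-valued processes
$V$ with $\int_0^T|V_s|^2ds<\infty$ a.s. For $r>0$ let
\[
\|\eta\|_r=(E|\eta|^r)^{1\wedge1/r},\quad
\|U\|_{\Sp^r}=\|U^*_T\|_r,\quad
\|V\|_{\HH^r}=\Big\|\Big(\int_0^T|V_s|^2ds\Big)^{1/2}\Big\|_r .
\]
The corresponding complete spaces of random variables, of continuous
adapted processes and of elements of $\HH$ are $\LL^r$, $\Sp^r$ and
$\HH^r$. By the Burkholder--Davis--Gundy and Schwarz inequalities,
\begin{equation}\label{bdg}
\Big\|\int_0^\cdot V_s\,dW_s\Big\|_{\Sp^r}
+\Big\|\int_0^T|V_s|\,ds\Big\|_r\le C\|V\|_{\HH^r}.
\end{equation}
A continuous adapted process $U$ is in $\DD$ if its values $U_\sigma$ at
stopping times $\sigma$ are uniformly integrable. Stopping when $|U|$
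reaches $x$ gives $xP(U^*_T\ge x)\le\sup_\sigma E|U_\sigma|$, and so
\begin{equation}\label{weak}
E(U^*_T)^r\le(1-r)^{-1}\big(\sup_\sigma E|U_\sigma|\big)^r,
\quad r\in(0,1).
\end{equation}

Throughout, $\xi$ is $\FF_T$-measurable, $L$ is continuous and adapted,
$L_T\le\xi$, and $f:[0,T]\times\Omega\times\R\times\R^d\to\R$ is
measurable for the product of the progressive and Borel
$\sigma$-fields. It is part of the notion of a solution that $Y$ is
continuous and adapted, $Z\in\HH$ and
$\int_0^T|f(s,Y_s,Z_s)|\,ds<\infty$ a.s. Let $p\ge1$. The hypotheses
below are those of \cite{rs}; they are to hold a.s.\ for all
$t,y,y',z,z'$.
\begin{enumerate}
\item[(H1)] $|f(t,y,z)-f(t,y,z')|\le\lambda|z-z'|$, with a constant
$\lambda\ge0$.
\item[(H2)] $(y-y')(f(t,y,z)-f(t,y',z))\le\mu(y-y')^2$, with a constant
$\mu\in\R$.
\item[(H3)] $|\xi|+\int_0^T|f(s,0,0)|\,ds\in\LL^p$, the function
$f(t,\cdot,z)$ is continuous, and for each $c>0$ the process
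$\psi_c(t)=\sup_{|y|\le c}|f(t,y,0)-f(t,0,0)|$ satisfies
$\int_0^T\psi_c(s)\,ds<\infty$ a.s.
\item[(H4)] $L^{+,*}_T+\int_0^T|f(s,L^{+,*}_s,0)|\,ds\in\LL^p$.
\item[(H5)] $|f(t,y,z)-f(t,y,0)|\le\gamma(g_t+|y|+|z|)^\alpha$, with
constants $\gamma\ge0$, $\alpha\in(0,1)$ and a progressively measurable
$g\ge0$ such that $E\int_0^Tg_s\,ds<\infty$.
\end{enumerate}
Hypothesis (H5) is required only when $p=1$. To treat all $p$ together
we set
\[
\YY=\Sp^p,\ r=p\quad\mbox{if }p>1,\qquad
\YY=\DD,\ r\in(0,1)\quad\mbox{if }p=1.
\]
For $p=1$, every assumption or assertion involving $r$ is meant for all
$r\in(0,1)$. By (\ref{weak}), $\YY\subset\Sp^r$ in both cases.

Our main tool is the following maximum principle. Note that $U$ need
not be a semimartingale and $\eta$ need not be known before time $T$.

\begin{proposition}\label{max}
Let $U,S$ be continuous adapted processes, $V\in\HH$, $\kappa\ge0$ a
constant, $\tau$ a stopping time and $\eta\ge0$ an integrable
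$\FF_T$-measurable random variable. Suppose that, almost surely,
$U_\tau\le\eta$, $S\le\eta$ on $[0,\tau]$, and
\begin{equation}\label{sub}
U_t\le U_u+\eta+\kappa\int_t^u|V_s|\,ds-\int_t^uV_s\,dW_s
\end{equation}
for all $t\le u\le\tau$ such that $U>S$ on $[t,u)$.
\begin{enumerate}
\item[\rm(i)] If $\kappa=0$, $\tau=T$ and $U\in\DD$, then
$U_t\le2E(\eta|\FF_t)$, $t\in[0,T]$.
\item[\rm(ii)] If $q>1$ and $U^{+,*}_\tau\in\LL^q$, then
$\|U^{+,*}_\tau\|_q\le C\|\eta\|_q$ with $C=C(q,\kappa,T)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Passing to $U_{\cdot\wedge\tau}$, $S_{\cdot\wedge\tau}$ and
$V{\bf1}_{[0,\tau]}$, we may take $\tau=T$. In (ii) we may also assume
that $\eta\in\LL^q$. Put $\theta=\kappa{\bf1}_{\{V\ne0\}}V/|V|$, let
$\rho$ be the stochastic exponential of $\int_0^\cdot\theta_s\,dW_s$,
and let $dQ=\rho_T\,dP$. Since $|\theta|\le\kappa$,
\begin{equation}\label{rho}
E\big((\rho_T/\rho_t)^b|\FF_t\big)\le e^{b(b-1)\kappa^2T/2},\quad b\ge1.
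\end{equation}
By Girsanov's theorem,
$N=\int_0^\cdot V_s\,dW_s-\kappa\int_0^\cdot|V_s|\,ds$ is a local
martingale under $Q$. Fix $t$ and set
\[
\sigma=\inf\{s\ge t:U_s\le S_s\}\wedge T,\qquad
\sigma_j=\inf\Big\{u\ge t:\int_t^u|V_s|^2ds\ge j\Big\}\wedge\sigma.
\]
By (\ref{sub}), $U_t\le U^+_{\sigma_j}+\eta-(N_{\sigma_j}-N_t)$, and
hence $U_t\le E_Q(U^+_{\sigma_j}+\eta|\FF_t)$. The variables
$U^+_{\sigma_j}$ are uniformly integrable under $Q$: in (i) because
$Q=P$, and in (ii) because $E_QU^{+,*}_T<\infty$ by (\ref{rho}) and
H\"older's inequality. They converge to $U^+_\sigma$, and
$U^+_\sigma\le\eta$. Therefore
\[
U_t\le2E_Q(\eta|\FF_t),
\]
and by continuity this holds a.s.\ for all $t$ simultaneously. This
proves (i). For (ii), choose $q'\in(1,q)$. Bayes' formula, H\"older's
inequality and (\ref{rho}) give
$U^+_t\le C(E(\eta^{q'}|\FF_t))^{1/q'}$, and it remains to apply Doob's
inequality in $\LL^{q/q'}$.
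\end{proof}

\begin{proposition}\label{energy}
Let $U_t=U_0-A_t+\int_0^tV_s\,dW_s$, where $V\in\HH$ and $A$ is
continuous, adapted and of finite variation. Suppose that
\[
U_t\,dA_t\le|U_t|(\lambda|V_t|\,dt+dR_t)
\]
for a continuous nondecreasing process $R$ with $R_0=0$. Then, with
$C=C(r,\lambda,T)$,
\[
E\Big(\int_0^T|V_s|^2ds\Big)^{r/2}
\le CE\big((U^*_T)^r+(U^*_TR_T)^{r/2}\big).
\]
\end{proposition}
\begin{proof}
Let $\sigma_j=\inf\{t:\int_0^t|V_s|^2ds\ge j\}\wedge T$ and
$v=(\int_0^{\sigma_j}|V_s|^2ds)^{1/2}$. It\^o's formula for $U^2$ yields
\[
v^2\le(U^*_T)^2+2U^*_T(\lambda\sqrt T\,v+R_T)
+2\Big|\int_0^{\sigma_j}U_sV_s\,dW_s\Big|.
\]
Taking the power $r/2$ and using the Burkholder--Davis--Gundy
inequality, we get
$Ev^r\le CE((U^*_T)^r+(U^*_TR_T)^{r/2}+(U^*_Tv)^{r/2})$. Now use
$2C(U^*_Tv)^{r/2}\le v^r+C^2(U^*_T)^r$, absorb the finite term
$\frac12Ev^r$ on the left, and let $j\to\infty$.
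\end{proof}

\section{Comparison and nonreflected equations}\label{sec3}

From now on (H1)--(H4) are in force, together with (H5) if $p=1$. We
begin with the usual reduction to $\mu=0$. Let $a=\mu^+$, and replace
$\xi,L,Y,Z,dK$ and $f$ by
\[
e^{aT}\xi,\quad e^{at}L_t,\quad e^{at}Y_t,\quad e^{at}Z_t,\quad
e^{at}dK_t,\quad e^{at}f(t,e^{-at}y,e^{-at}z)-ay.
\]
This preserves equations (\ref{rbsde}) and (\ref{pen}) and hypotheses
(H1), (H3), (H5). It also preserves the classes of solutions and
convergence in $\Sp^r\times\HH^r\times\Sp^r$ (for $K$, integrate by
parts). The new generator is nonincreasing in $y$. Put
$X_t=e^{at}L^{+,*}_t$, with the original $L$. The new generator at
$(t,X_t,0)$ equals $e^{at}(f(t,L^{+,*}_t,0)-aL^{+,*}_t)$. We may
therefore assume that $\mu=0$ and use, in place of (H4), a continuous
nondecreasing adapted process $X$ such that
\begin{equation}\label{X}
X\ge L^+,\qquad X_T+\int_0^Th_s\,ds\in\LL^p,\qquad
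\mbox{where }h_s=|f(s,X_s,0)|.
\end{equation}

If $p=1$, we fix $q\in(1,1/\alpha)$. For $Y\in\DD$ and $Z\in\HH^r$,
hypothesis (H5), H\"older's inequality and (\ref{bdg}) give
\begin{equation}\label{gain}
\int_0^T|f(s,Y_s,Z_s)-f(s,Y_s,0)|\,ds
\le\gamma T^{1-\alpha}
\Big(\int_0^T(g_s+|Y_s|+|Z_s|)\,ds\Big)^\alpha\in\LL^q.
\end{equation}

\begin{proposition}\label{zest}
If $(Y,Z,K)$ solves {\rm(\ref{rbsde})} or {\rm(\ref{pen})}, then, with
$C=C(r,\lambda,T)$,
\[
E\Big(\int_0^T|Z_s|^2ds\Big)^{r/2}
\le CE\Big((Y^*_T)^r+\Big(X_T+\int_0^Th_s\,ds\Big)^r\Big).
\]
\end{proposition}
\begin{proof}
Let $U=Y-X$. The measure $dK$ is carried by $\{Y\le L\}$, so
$U\,dK\le0$. By (H2) and (H1),
$U_sf(s,Y_s,Z_s)\le|U_s|(h_s+\lambda|Z_s|)$. Thus Proposition
\ref{energy} applies with $V=Z$ and $R_t=X_t-X_0+\int_0^th_s\,ds$.
\end{proof}

All the processes that we have to compare satisfy an equation of the
form
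\begin{equation}\label{gen}
Y_t=Y_T+\int_t^Tf(s,Y_s,Z_s)\,ds+B_T-B_t-\int_t^TZ_s\,dW_s,
\quad t\in[0,T],
\end{equation}
with $B$ continuous, adapted and of finite variation.

\begin{proposition}\label{comp}
Let $(Y,Z,B)$ and $(Y',Z',B')$ satisfy {\rm(\ref{gen})}, with
$Y,Y'\in\YY$ and $Z,Z'\in\HH^r$. If $Y_T\le Y'_T$ and $dB\le dB'$ on
$\{Y>Y'\}$, then $Y\le Y'$.
\end{proposition}
\begin{proof}
Put $U=Y-Y'$, $V=Z-Z'$ and $G_s=|f(s,Y'_s,Z_s)-f(s,Y'_s,Z'_s)|$. If
$U>0$ on $[t,u)$, then by (H2),
\[
U_t\le U_u+\int_t^uG_s\,ds-\int_t^uV_s\,dW_s.
\]
We claim that $U^{+,*}_T\in\LL^q$ for some $q>1$. For $p>1$ take $q=p$.
For $p=1$, the variable $\eta=\int_0^TG_s\,ds$ is in $\LL^q$ by
(\ref{gain}), and the claim follows from Proposition \ref{max}(i) with
$S=0$ and Doob's inequality. Since $G\le\lambda|V|$, we can now apply
Proposition \ref{max}(ii) with $\kappa=\lambda$, $\tau=T$, $S=0$ and
$\eta=0$. It gives $U^+=0$.
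\end{proof}

The result that we quote from Briand et al.\ \cite[Theorem 4.2 and
Remark 4.3]{bdhps} reads as follows.
\begin{enumerate}
\item[(B)] {\em If $\xi,f$ satisfy {\rm(H1)--(H3)} with some $p>1$, then
the equation
\begin{equation}\label{bsde}
Y_t=\xi+\int_t^Tf(s,Y_s,Z_s)\,ds-\int_t^TZ_s\,dW_s,\quad t\in[0,T],
\end{equation}
has a solution in $\Sp^p\times\HH^p$.}
\end{enumerate}
Its counterpart for $p=1$ is known as well (cf.\
\cite[Section 6]{bdhps} and \cite{fan2}). We derive it from (B), since
a translation makes the customary iteration unnecessary.

\begin{proposition}\label{free}
If $\xi,f$ satisfy {\rm(H1)--(H3)} with $\mu=0$, and {\rm(H5)} if $p=1$,
then {\rm(\ref{bsde})} has a solution in $\YY\times\HH^r$.
\end{proposition}
\begin{proof}
Only the case $p=1$ needs a proof. For $j=0,1,\dots$ let
$\pi_j(x)=(-j)\vee(x\wedge j)$. By (B) there is a solution
$(y^j,z^j)\in\Sp^2\times\HH^2$ of the BSDE with terminal value
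$\pi_j(\xi)$ and generator $f(t,y,0)-f(t,0,0)+\pi_j(f(t,0,0))$; for
$j=0$ we take the zero solution. Put
\[
R^j_t=\int_0^t(|f(s,0,0)|-j)^+ds,\qquad\eta_j=(|\xi|-j)^++R^j_T,
\]
so that $E\eta_j\to0$. For $i\ge j$, Proposition \ref{max}(i) with
$U=\pm(y^i-y^j)$ and $S=0$ gives
\[
|y^i_t-y^j_t|\le2E(\eta_j|\FF_t),\quad t\in[0,T].
\]
By (\ref{weak}) and Proposition \ref{energy} with $R=R^j$, the sequence
$(y^j,z^j)$ converges in $\Sp^r\times\HH^r$ to some $(\hat Y,\hat Z)$.
The case $j=0$ of the last inequality shows that $\hat Y\in\DD$. Along
a subsequence $y^j\to\hat Y$ uniformly a.s., so by (H3) and dominated
convergence $(\hat Y,\hat Z)$ solves the BSDE with terminal value $\xi$
and generator $f(t,y,0)$.

Now consider the generator
\[
\hat f(t,y,z)=f(t,\hat Y_t+y,\hat Z_t+z)-f(t,\hat Y_t,0).
\]
It is continuous in $y$ and satisfies (H1), (H2). By (\ref{gain}),
$\int_0^T|\hat f(s,0,0)|\,ds\in\LL^q$. Moreover,
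$|\hat f(t,y,0)-\hat f(t,0,0)|\le2\psi_{c+\hat Y^*_T}(t)
+2\lambda|\hat Z_t|$ for $|y|\le c$. Hence (B), with $q$ in place of
$p$, provides a solution in $\Sp^q\times\HH^q$ of the BSDE with terminal
value $0$ and generator $\hat f$. Adding it to $(\hat Y,\hat Z)$, we
obtain a solution of (\ref{bsde}) in $\DD\times\HH^r$.
\end{proof}

\section{Existence and uniqueness of solutions for $p\ge1$}\label{sec4}

\begin{theorem}\label{main}
Let $p\ge1$. Assume {\rm(H1)--(H4)} and, if $p=1$, also {\rm(H5)}. Then
{\rm(\ref{rbsde})} has exactly one solution $(Y,Z,K)$ with $Y\in\YY$,
and for each $n$ equation {\rm(\ref{pen})} has exactly one solution with
$Y^n\in\YY$. All these solutions belong to
$\Sp^r\times\HH^r\times\Sp^r$, and
\[
\|Y^n-Y\|_{\Sp^r}+\|Z^n-Z\|_{\HH^r}+\|K^n-K\|_{\Sp^r}\to0.
\]
Here $\YY=\Sp^p$ and $r=p$ if $p>1$, while $\YY=\DD$ and $r\in(0,1)$ is
arbitrary if $p=1$.
\end{theorem}
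\begin{proof}
As explained in Section \ref{sec3}, we assume that $\mu=0$ and that
(\ref{X}) holds.
\medskip

\noindent{\em Step 1. Uniqueness and ordering.} By Proposition
\ref{zest}, any solution of (\ref{rbsde}) or (\ref{pen}) whose first
component is in $\YY$ has its second component in $\HH^r$. Let
$(Y,Z,K)$ and $(Y',Z',K')$ be two such solutions of (\ref{rbsde}). On
$\{Y>Y'\}$ we have $Y>L$, so $dK=0\le dK'$. Proposition \ref{comp} and
symmetry give $Y=Y'$. Equating martingale parts we get $Z=Z'$, and then
$K=K'$.

Proposition \ref{free}, applied to the generator
$f(t,y,z)+n(L_t-y)^+$, gives a solution of (\ref{pen}) with
$Y^n\in\YY$ for $n=0,1,\dots$ If $n\le m$, then $dK^n\le dK^m$ on
$\{Y^n>Y^m\}$, so $Y^n\le Y^m$ by Proposition \ref{comp}. With $m=n$
the same argument proves uniqueness for (\ref{pen}).

By Proposition \ref{free} again, there is a solution
$(\bar Y,\bar Z)\in\YY\times\HH^r$ of the BSDE with terminal value
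$\xi\vee X_T$ and generator $f+h$. It satisfies (\ref{gen}) with
$dB=h_t\,dt$. The pair $(X,0)$ satisfies (\ref{gen}) with
$dB=-dX_t-f(t,X_t,0)\,dt\le h_t\,dt$, and hence $\bar Y\ge X\ge L$.
Consequently $dK^n=0$ on $\{Y^n>\bar Y\}$, and one more comparison gives
\begin{equation}\label{order}
Y^0\le Y^n\le Y^{n+1}\le\bar Y.
\end{equation}
Let $Y=\sup_nY^n$. For an integer $k>\Gamma_0$ define $\tau$, where
\[
\Gamma_t=\sup_{s\le t}(|L_s|+|Y^0_s|+|\bar Y_s|)+\int_0^th_s\,ds,
\qquad\tau=\inf\{t:\Gamma_t\ge2k\}\wedge T
\]
(recall that $\Gamma_0$ is deterministic). On $[0,\tau]$ the processes
$L$, $Y^n$, $Y$ and $\int_0^\cdot h_s\,ds$ are bounded by $2k$. On the
event $\Omega_k=\{\Gamma_T\le k\}$ we have $\tau=T$, and
$P(\Omega_k)\to1$ as $k\to\infty$.
\medskip

\noindent{\em Step 2. $(L-Y^n)^{+,*}_T\to0$ a.s.} Fix $k$ and lower the
obstacle to
\[
\Lambda=L-2(\Gamma-k)^+.
\]
Then $\Lambda\le L$, with equality on $\Omega_k$. Moreover,
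$\Lambda_\tau\le Y^n_\tau$. Indeed, if $\tau=T$ this follows from
$L_T\le\xi$, and if $\tau<T$ then
$\Lambda_\tau=L_\tau-\Gamma_\tau\le Y^0_\tau$.

Let $n\ge1$ and $U=\Lambda-Y^n$. Suppose that $t\le u\le\tau$ and
$U>n^{-1/2}$ on $[t,u)$. On this interval $Y^n<L-n^{-1/2}\le X$.
Therefore $dK^n_s\ge\sqrt n\,ds$ there and, by (H2) and (H1),
$f(s,Y^n_s,Z^n_s)\ge-h_s-\lambda|Z^n_s|$. So (\ref{pen}) yields
\[
U_t-U_u\le\Lambda_t-\Lambda_u+\int_t^uh_s\,ds-\sqrt n\,(u-t)
+\lambda\int_t^u|Z^n_s|\,ds+\int_t^uZ^n_s\,dW_s.
\]
Thus the assumptions of Proposition \ref{max} hold with
$\kappa=\lambda$, $V=-Z^n$, $S=n^{-1/2}$ and $\eta$ equal to
\[
\eta_n=n^{-1/2}+\sup_{t\le u\le\tau}
\Big(\Lambda_t-\Lambda_u+\int_t^uh_s\,ds-\sqrt n\,(u-t)\Big).
\]
On $[0,\tau]$ the process $\Lambda-\int_0^\cdot h_s\,ds$ is bounded by
$6k$ and has uniformly continuous paths. Hence the $\eta_n$ are
uniformly bounded and tend to $0$ a.s. As $U$ is bounded on $[0,\tau]$,
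Proposition \ref{max}(ii) gives
\[
\|(\Lambda-Y^n)^{+,*}_\tau\|_2\le C\|\eta_n\|_2\to0.
\]
Since $(L-Y^n)^{+,*}_T$ is nonincreasing in $n$, it tends to $0$ a.s.\
on each $\Omega_k$, and hence a.s.
\medskip

\noindent{\em Step 3. Convergence of $Y^n$.} Fix $k$, let $m\ge n$ and
put $U=Y^m-Y^n$, $V=Z^m-Z^n$, $S=(L-Y^n)^+$. Where $U>S$, we have both
$Y^m>L$ and $Y^m>Y^n$. There $dK^m=0$ and
$f(s,Y^m_s,Z^m_s)-f(s,Y^n_s,Z^n_s)\le\lambda|V_s|$, so (\ref{sub}) holds
with $\kappa=\lambda$ and any $\eta\ge0$. Take for $\eta$ the variable
\[
\zeta_n=(L-Y^n)^{+,*}_\tau+Y_\tau-Y^n_\tau,
\]
which dominates $U_\tau$ and $S^*_\tau$. Proposition \ref{max}(ii) gives
$\|(Y^m-Y^n)^*_\tau\|_2\le C\|\zeta_n\|_2$, and letting $m\to\infty$ we
get
\[
\|(Y-Y^n)^*_\tau\|_2\le C\|\zeta_n\|_2.
\]
The right-hand side tends to $0$ by Step 2 and bounded convergence. As
in Step 2, it follows that $(Y-Y^n)^*_T\to0$ a.s. In particular $Y$ is
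continuous, and $Y\ge L$ by Step 2. By (\ref{order}), $Y\in\YY$ and, by
dominated convergence,
\[
\delta_n:=E\big((Y-Y^n)^*_T\big)^r\to0.
\]

\noindent{\em Step 4. Convergence of $Z^n$ and $K^n$.} By (\ref{order})
and Proposition \ref{zest}, $\{Z^n\}$ is bounded in $\HH^r$. Put
$\phi_s=f(s,Y^0_s,0)-f(s,\bar Y_s,0)\ge0$. The equations for $Y^0$ and
$\bar Y$ show, in view of (\ref{bdg}), that
$\int_0^Tf(s,Y^0_s,Z^0_s)\,ds$ and $\int_0^Tf(s,\bar Y_s,\bar Z_s)\,ds$
are in $\LL^r$. Hence $\int_0^T\phi_s\,ds\in\LL^r$ by (H1). By (H1) and
(H2),
\begin{equation}\label{dom}
|f(s,y,z)-f(s,y',z')|\le\phi_s+\lambda(|z|+|z'|),\quad
y,y'\in[Y^0_s,\bar Y_s].
\end{equation}
Subtracting the equations for $Y^n$ and $Y^0$, we therefore obtain
\[
K^n_T\le\bar Y_0-Y^0_0
+\int_0^T(\phi_s+\lambda|Z^n_s|+\lambda|Z^0_s|)\,ds
+\int_0^T(Z^n_s-Z^0_s)\,dW_s,
\]
so $M=\sup_nE(K^n_T)^r<\infty$. For $m\ge n$, Proposition \ref{energy}
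applies to $U=Y^m-Y^n\ge0$ with $R=K^m$. Together with the Schwarz
inequality it gives
\[
E\Big(\int_0^T|Z^m_s-Z^n_s|^2ds\Big)^{r/2}
\le C\big(\delta_n+(M\delta_n)^{1/2}\big).
\]
Thus $Z^n$ converges in $\HH^r$ to some $Z$. Next,
\[
|f(s,Y^n_s,Z^n_s)-f(s,Y_s,Z_s)|
\le\lambda|Z^n_s-Z_s|+|f(s,Y^n_s,Z_s)-f(s,Y_s,Z_s)|.
\]
The last term tends to $0$ by continuity of $f$ in $y$, and by
(\ref{dom}) it is at most $\phi_s+2\lambda|Z_s|$. Hence the integral of
the left-hand side over $[0,T]$ tends to $0$ in $\LL^r$. By (\ref{pen})
and (\ref{bdg}), $K^n$ converges in $\Sp^r$ to
\[
K_t=Y_0-Y_t-\int_0^tf(s,Y_s,Z_s)\,ds+\int_0^tZ_s\,dW_s.
\]
This process is continuous and nondecreasing, $K_0=0$, and the first
line of (\ref{rbsde}) holds because $Y_T=\xi$. Finally, along a
subsequence, $Y^n\to Y$ and $K^n\to K$ uniformly a.s. Then
$dK^n\to dK$ weakly on $[0,T]$, and
\[
0\le\int_0^T(Y_t-L_t)\,dK_t=\lim\int_0^T(Y^n_t-L_t)\,dK^n_t\le0.
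\]
So $(Y,Z,K)$ solves (\ref{rbsde}).
\end{proof}

\begin{remark}
In the numbering of the arXiv version of \cite{rs}, the case $p>1$ of
Theorem \ref{main} is Theorem 4.4 there. The case $p=1$ contains Theorem
5.8, and also Theorem 5.4, because a generator independent of $z$
satisfies (H1) and (H5) with $\lambda=\gamma=0$. Convergence of the
penalization for $p=1$ and $f$ depending on $z$, which the above proof
includes, was established in \cite{kl}. The weaker assumptions on $L$
and $f$ of \cite{kl,fan1,fan2} are not considered here.
\end{remark}

\begin{remark}
For $p>1$ the argument also bounds the error. Let $\mu=0$ and
$X=L^{+,*}$. Repeat Steps 2 and 3 with $\tau=T$, $\Lambda=L$, $q=p$, and
with any $\varepsilon>0$ in place of $n^{-1/2}$. This gives
\[
\|Y-Y^n\|_{\Sp^p}\le C\varepsilon+C\Big\|\sup_{t\le u\le T}
\Big(L_t-L_u+\int_t^uh_s\,ds-n\varepsilon(u-t)\Big)\Big\|_p,
\]
where $C$ depends only on $p,\lambda,T$. For rates in the case of
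semimartingale obstacles, see \cite{jlz} and the references there.
\end{remark}

\end{document}
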